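# GADTs, Functoriality and Parametricity: All Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johann and Ghiorzi constructed a parametric model of a calculus with primitive nested types. They argued that it cannot be extended to GADTs interpreted by left Kan extensions. We construct such an extension. It covers every type and term of their GADT calculus, and it also allows functorial parameters of any arity inside fixpoints. The main technical step is a smallness theorem for types that quantify over all accessible functors. We also determine exactly when their proposed relational interpretation of Kan extensions works, and we prove the Identity Extension Lemma that they left open.

## 1. Introduction

### Previous results

Following Reynolds, a model is *parametric* if it has set and relational interpretations satisfying the Identity Extension Lemma (IEL) and the Abstraction Theorem.

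Johann, Ghiorzi and Jeffries [JGJ21a, JG21] constructed a parametric model for primitive nested types. In it, all functors are finitary, the type former $\mathsf{Nat}$ binds only variables of arity 0, and the body of a fixpoint contains no functorial variables except those the fixpoint binds.

Section 8 of [JG21] adds GADTs through a type former $\mathsf{Lan}$, following the functorial semantics of Johann and Polonsky [JP19]. It also lets $\mathsf{Nat}$ bind variables of any arity. It interprets $\mathsf{Lan}$ by left Kan extension both in $\mathbf{Set}$ and in $\mathbf{Rel}$, and shows that these interpretations are incompatible in general. They are compatible for extensions along constant-free polynomials. Even there the IEL is left open, and the authors suspect that no parametric model exists.

The sequel, *GADTs, Functoriality, Parametricity: Pick Two* [JGJ21b], concludes that the three properties are incompatible. Cagne, Ghiorzi and Johann [CGJ24] give further negative results. The known positive results [At12, SSSB24] do not interpret GADTs as functors. Cagne and Johann [CJ24] propose a relational interpretation through completions, but leave the construction of a model open. I know of no earlier model with all three properties.

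### New results

We use the calculus of [JG21, §8] with the restriction on fixpoint bodies removed. A context $\Gamma;\Phi$ consists of non-functorial variables $\Gamma$ and functorial variables $\Phi$. Set environments $\rho,\sigma$ for $\Gamma,\Phi$ assign accessible functors. Relation environments $r,s$ assign relation transformers, and have endpoints $r_1,r_2$ and $s_1,s_2$.

We require $\rho,r_1,r_2$ to be *admissible* (§4). This condition is vacuous when $\Gamma$ is empty or has only variables of arity 0. It is also vacuous for the whole nested-type calculus of [JG21].

**Theorem A.** The calculus has a model with the following properties.

1. Types are functorial in $\Phi$. In the set interpretation, $\mu$ denotes the initial algebra and $\mathsf{Lan}$ the ordinary left Kan extension.
2. The IEL holds: $[\![F]\!](\mathrm{Eq}_\rho,\mathrm{Eq}_\sigma)$ is equality on $[\![F]\!](\rho,\sigma)$. The Graph Lemma also holds.
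3. The Abstraction Theorem holds: for $\Gamma;\Phi\mid\Delta\vdash t:F$, the pair $([\![t]\!]_{r_1,s_1},[\![t]\!]_{r_2,s_2})$ maps $[\![\Delta]\!](r,s)$ into $[\![F]\!](r,s)$.
4. On the nested-type calculus and finitary environments, the model is that of [JG21], up to canonical isomorphism.

There are two obstacles. The first is the relational meaning of $\mathsf{Lan}$. The counterexamples in [JG21, JGJ21b] use the GADT with a single constructor $C:G\,1$. Its set interpretation is the identity functor. But the Kan extension in $\mathbf{Rel}$ sends $R\subseteq A\times B$ to equality on the *set* $R$, which is not a relation between $A$ and $B$. We instead take Kan extensions among relation transformers, which here sends $R$ to $R$.

The second obstacle is size. Using $\mathsf{Lan}$ one can define $X\mapsto X^N$ for any closed type $N$. This functor can instantiate a variable bound in $N$ itself. So quantification is impredicative, and we cannot simply fix an accessibility rank in advance.

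**Theorem B.** Let $\rho$ be admissible for $\mathsf{Nat}^\Psi F\,G$. Regard $[\![F]\!](\rho,-)$ and $[\![G]\!](\rho,-)$ as functors on the category of all $\Psi$-environments of accessible functors, of unbounded rank. The natural transformations between them form a small set.

Finally, we settle the question left open in [JG21].

**Theorem C.**

1. Let $F$ be a relation transformer whose endpoints $F_1,F_2$ are not the empty functor, and let $K$ be a tuple of relation transformers of the same arity. The pointwise left Kan extension of $F$ along $K$ in $\mathbf{Rel}$ has endpoints $\mathrm{Lan}_{K_1}F_1$ and $\mathrm{Lan}_{K_2}F_2$ if and only if $K_1(\emptyset)=K_2(\emptyset)=\emptyset$.
2. When all Kan extensions are along constant-free polynomials, the interpretation proposed in [JG21, §8] satisfies the IEL and the Abstraction Theorem.

## 2. The calculus

Each variable has an arity. The letters $\alpha,\beta$ denote variables of arity 0. A *type* in context $\Gamma;\Phi$ has the form $h\,F_1\cdots F_k$, where the $F_i$ are types in that context and $h$ is a *head* of arity $k$. The heads are:

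- $0$ and $1$, of arity 0, and $+$ and $\times$, of arity 2;
- the variables in $\Gamma\cup\Phi$;
- $\mathsf{Nat}^\Psi F\,G$, of arity 0, where $\Gamma;\Psi\vdash F,G$;
- $\mu\phi.\lambda\bar\alpha.H$, of arity $|\bar\alpha|$, where $\phi$ has that arity and $\Gamma;\Phi,\phi,\bar\alpha\vdash H$;
- $\mathsf{Lan}^{\bar\alpha}_{\bar K}F$, of arity $|\bar K|$, where $\Gamma;\Phi,\bar\alpha\vdash F$ and each *subscript* satisfies $\Gamma;\bar\alpha\vdash K_j$.

A GADT constructor $F\,\bar\alpha\to\phi\,\bar K$ contributes the summand $(\mathsf{Lan}^{\bar\alpha}_{\bar K}F)\bar\beta$ to the body of $\mu\phi.\lambda\bar\beta.H$.

The substitution $G[\phi:=\lambda\bar\alpha.M]$ recursively replaces each $\phi\bar A$ by $M[\bar\alpha:=\bar A]$. For functorial $\phi$ it does not affect $\mathsf{Nat}$-heads or subscripts. Write $A\Rightarrow B$ for $\mathsf{Nat}^\emptyset A\,B$.

Terms have the usual rules for variables, weakening, $0$, $1$, $+$ and $\times$, and two rules for $\mathsf{Nat}$:

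- If $\Gamma;\Psi\mid\Delta,x:F\vdash t:G$ and $\Delta$ has no free functorial variables, then $\Gamma;\emptyset\mid\Delta\vdash L_\Psi x.t:\mathsf{Nat}^\Psi F\,G$.
- If $t:\mathsf{Nat}^\Psi F\,G$ and $u:F[\theta]$, where $\theta$ is a substitution for $\Psi$, then $t_\theta\,u:G[\theta]$.

There are five families of constants, for any context $\Psi$ of extra functorial variables. Put $M=(\mu\phi.\lambda\bar\alpha.H)\bar\alpha$.

$$
\begin{aligned}
\mathsf{map}&:\textstyle\big(\prod_i\mathsf{Nat}^{\Psi,\bar\beta_i}F_i\,G_i\big)\Rightarrow\mathsf{Nat}^\Psi\,H[\phi_i:=\lambda\bar\beta_i.F_i]_i\ \,H[\phi_i:=\lambda\bar\beta_i.G_i]_i\\
\mathsf{in}&:\mathsf{Nat}^{\Psi,\bar\alpha}\,H[\phi:=\lambda\bar\alpha.M]\ M\\
\mathsf{fold}&:\big(\mathsf{Nat}^{\Psi,\bar\alpha}\,H[\phi:=\lambda\bar\alpha.F]\ F\big)\Rightarrow\mathsf{Nat}^{\Psi,\bar\alpha}M\,F\\
{\textstyle\int}&:\mathsf{Nat}^{\Psi,\bar\alpha}\,F\ \big((\mathsf{Lan}^{\bar\alpha}_{\bar K}F)\bar K\big)\\
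\partial&:\big(\mathsf{Nat}^{\Psi,\bar\alpha}\,F\ G[\bar\beta:=\bar K]\big)\Rightarrow\mathsf{Nat}^{\Psi,\bar\beta}\big((\mathsf{Lan}^{\bar\alpha}_{\bar K}F)\bar\beta\big)\,G
\end{aligned}
$$

## 3. Semantic constructions

We work in ZFC with one Grothendieck universe, whose members form $\mathbf{Set}$. A set is *small* if it is in bijection with such a member. All cardinals and ordinals below are small. Surjections in $\mathbf{Set}^k$ split, so every functor $\mathbf{Set}^k\to\mathbf{Set}$ preserves them.

### Accessible functors

For regular $\kappa$, let $\mathrm{Acc}^\kappa_k$ be the category of *$\kappa$-accessible* functors $\mathbf{Set}^k\to\mathbf{Set}$, that is, those preserving $\kappa$-filtered colimits. *Finitary* means $\omega$-accessible. Let $\mathrm{Acc}_k$ be the union over all $\kappa$, and write $y_S=\mathrm{Hom}(S,-)$. We use these standard facts [AR94].

- The $\kappa$-accessible functors are exactly the small colimits of functors $y_S$ with $|S|<\kappa$. They are closed under composition and small pointwise colimits.
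- Any finite product of categories $\mathrm{Acc}^\kappa_k$ is equivalent to a presheaf category. It therefore has a small set of objects from which every object is obtained as a $\kappa$-filtered colimit.

A *polynomial functor* is a small coproduct $\sum_{i\in I}y_{S_i}$, where the $S_i$ may be infinite. Every accessible functor is a pointwise quotient of a polynomial functor. In arity 0, every set is polynomial.

The *initial chain* of an endofunctor $T$ has $W_0=0$, $W_{\xi+1}=TW_\xi$, and colimits at limit stages. If $W_\kappa\to W_{\kappa+1}$ is invertible, then $W_\kappa$ carries an initial algebra $(\mu T,\mathrm{in})$ [Ad74]. The canonical maps $c_\xi:W_\xi\to\mu T$ satisfy $c_{\xi+1}=\mathrm{in}\circ Tc_\xi$.

For $K:\mathbf{Set}^k\to\mathbf{Set}^h$, the set $(\mathrm{Lan}_KF)A$ consists of classes $[S,f,x]$ with $f:KS\to A$ and $x\in FS$. The equivalence is generated by

$$[S,f\circ Kg,x]=[S',f,Fg(x)]\qquad(g:S\to S').\tag{1}$$

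The operation $\mathrm{Lan}_K$ preserves colimits and sends $y_S$ to $y_{KS}$. Hence it maps $\mathrm{Acc}_k$ to $\mathrm{Acc}_h$. It preserves $\kappa$-accessibility if $K$ preserves the property of having size $<\kappa$. The unit is $x\mapsto[S,\mathrm{id},x]$. The transpose of $t:F\to GK$ is $t^\sharp[S,f,x]=Gf(t_Sx)$.

### Relation transformers

The objects of $\mathbf{Rel}$ are relations $R\subseteq R_1\times R_2$. Its morphisms are pairs of functions preserving relatedness. Colimits are computed on the two endpoints, with the union of the images as the relation.

A *relation transformer* over $F_1,F_2\in\mathrm{Acc}_k$ is a functor $F:\mathbf{Rel}^k\to\mathbf{Rel}$ such that $FR$ has endpoints $F_1R_1,F_2R_2$ and $F(f_1,f_2)=(F_1f_1,F_2f_2)$. We impose no continuity condition on $F$ itself. A morphism $F\to G$ is a pair of natural transformations $F_i\to G_i$ that maps each $FR$ into $GR$. This defines a category $\mathrm{RT}_k$, with $\mathrm{RT}_0=\mathbf{Rel}$.

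For $F\in\mathrm{RT}_k$ and $K\in(\mathrm{RT}_k)^h$, define $\mathrm{Lan}_KF$ over the functors $\mathrm{Lan}_{K_i}F_i$ by

$$(\mathrm{Lan}_KF)Q=\big\{([R_1,f_1,x_1],[R_2,f_2,x_2]):R\in\mathbf{Rel}^k,\ (f_1,f_2):KR\to Q,\ (x_1,x_2)\in FR\big\}.\tag{2}$$

This is the usual relational clause for an existential type [PA93], applied to the quotient (1). The same clause is used for unquotiented completions in [CJ24].

**Lemma 1.** Formula (2) defines a relation transformer. The pair of units is a morphism $F\to(\mathrm{Lan}_KF)K$. For each morphism $(t_1,t_2):F\to GK$, the pair $(t_1^\sharp,t_2^\sharp)$ is a morphism $\mathrm{Lan}_KF\to G$. No other transformer with the same endpoints has both properties.

*Proof.* A morphism $Q\to Q'$ acts on witnesses by postcomposition. For the unit, take $f_i=\mathrm{id}$. For the transpose, $(t_1x_1,t_2x_2)$ lies in $G(KR)$, and $G(f_1,f_2)$ maps this relation into $GQ$. If two transformers have both properties, transposing their units shows that each is contained in the other. ∎

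The next lemma lifts initial algebras in the style of Hermida and Jacobs [HJ98].

**Lemma 2.** Let $T$ be an endofunctor of $\mathrm{RT}_k$ lying over endofunctors $T_1,T_2$ of $\mathrm{Acc}_k$ that have initial algebras. Then $T$ has an initial algebra lying over these.

*Proof.* Call a transformer $L$ over $\mu T_1,\mu T_2$ *closed* if $\mathrm{in}=(\mathrm{in}_1,\mathrm{in}_2)$ is a morphism $TL\to L$. An inclusion of transformers is a morphism with identity components, so $T$ preserves inclusions. Hence the pointwise intersection $\mu T$ of all closed transformers is closed.

Let $a:TN\to N$ be an algebra, and let $g=(g_1,g_2)$ consist of the folds of $a_1,a_2$. Let $L$ be the pointwise inverse image of $N$ under $g$. Then $g\circ\mathrm{in}=a\circ Tg$ is a morphism $TL\to N$, so $L$ is closed. Thus $\mu T\subseteq L$, and $g$ is an algebra morphism $\mu T\to N$. It is unique because its components are. ∎

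### Spans

A span $F_1\xleftarrow{p}F_0\xrightarrow{q}F_2$ in $\mathrm{Acc}_k$ defines a transformer

$$\langle p,q\rangle R=\{(F_1\pi_1(px),\,F_2\pi_2(qx)):x\in F_0R\}.$$

On the right, $R$ is viewed as a tuple of sets with projections $\pi_i:R\to R_i$. In arity 0 this is the image of the span, and every relation equals $\langle\pi_1,\pi_2\rangle$.

Put $\mathrm{Eq}_F=\langle\mathrm{id}_F,\mathrm{id}_F\rangle$. This is Barr's relation lifting [Ba70], and it is the equality transformer of [JG21]. Their graph of $q$ is $\langle\mathrm{id},q\rangle$.

**Lemma 3.**

(a) For a span $A_1\xleftarrow{a}A_0\xrightarrow{b}A_2$ in $\mathbf{Set}^k$, we have $\langle p,q\rangle\langle a,b\rangle=\langle F_1a\circ p_{A_0},\,F_2b\circ q_{A_0}\rangle$.

(b) For a tuple $K$ of accessible functors, $\mathrm{Lan}_{\mathrm{Eq}_K}\langle p,q\rangle=\langle\mathrm{Lan}_Kp,\mathrm{Lan}_Kq\rangle$.

*Proof.* (a) The map $A_0\to\langle a,b\rangle$ is surjective, and $F_0$ preserves surjections. Now use naturality of $p$ and $q$.

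(b) Fix $Q$, and take witnesses $R,f_i,x_i$ for a pair on the left. Then $x_1=F_1\pi_1(px)$ and $x_2=F_2\pi_2(qx)$ for some $x\in F_0R$. The condition $(f_1,f_2):\mathrm{Eq}_KR\to Q$ says exactly that

$$f=(f_1\circ K\pi_1,\ f_2\circ K\pi_2)$$

maps the tuple of sets $KR$ into $Q$. So $[R,f,x]\in(\mathrm{Lan}_KF_0)Q$. By (1), its first image is

$$[R,f_1\circ K\pi_1,px]=[R_1,f_1,x_1].$$

Likewise its second image is $[R_2,f_2,x_2]$.

Conversely, an element $[S,f,x]$ of $(\mathrm{Lan}_KF_0)Q$ has images $[S,\pi_1f,px]$ and $[S,\pi_2f,qx]$. By (a), the relation $R=\mathrm{Eq}_S$ witnesses (2) for this pair. ∎

## 4. Interpreting types

Let $\mathrm{Env}(\Phi)$ be the product of the categories $\mathrm{Acc}_k$, with one factor for each variable of $\Phi$. Define $\mathrm{Env}^\kappa(\Phi)$ and $\mathrm{REnv}(\Phi)$ in the same way from $\mathrm{Acc}^\kappa_k$ and $\mathrm{RT}_k$. The notations $\mathrm{Eq}$ and $\langle p,q\rangle$ apply to environments componentwise.

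An occurrence in a type is *exposed* if it is not inside a $\mathsf{Nat}$-head or a subscript. Call $\mathsf{Nat}^\Psi F\,G$ *higher* if $\Psi$ contains a variable of positive arity.

**Definition.** An environment $\rho\in\mathrm{Env}(\Gamma)$ is *admissible* for an expression or derivation if, for every higher $\mathsf{Nat}^\Psi F\,G$ occurring in it, $\rho$ assigns a polynomial functor to each variable of $\Gamma$ exposed in $G$.

There is no restriction on functorial or bound variables.

Let $\varepsilon$ be either a pair $(\rho,\sigma)$ of set environments or a pair $(r,s)$ of relation environments. Write $[\![\lambda\bar\alpha.F]\!]\varepsilon$ for $A\mapsto[\![F]\!]\varepsilon[\bar\alpha:=A]$. Variables are read from $\varepsilon$. The heads $0,1,+,\times$ denote the usual functors and their equality transformers. Further,

$$
\begin{aligned}
[\![h\bar F]\!]\varepsilon&=([\![h]\!]\varepsilon)([\![\bar F]\!]\varepsilon),\\
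[\![\mu\phi.\lambda\bar\alpha.H]\!]\varepsilon&=\mu T_\varepsilon,\quad\text{where }T_\varepsilon W=[\![\lambda\bar\alpha.H]\!]\varepsilon[\phi:=W],\\
[\![\mathsf{Lan}^{\bar\alpha}_{\bar K}F]\!]\varepsilon&=\mathrm{Lan}_{[\![\lambda\bar\alpha.\bar K]\!]\varepsilon}\,[\![\lambda\bar\alpha.F]\!]\varepsilon.
\end{aligned}
$$

For $\mathsf{Nat}^\Psi F\,G$, a *family over $\rho$* consists of functions $\eta_\sigma:[\![F]\!](\rho,\sigma)\to[\![G]\!](\rho,\sigma)$ for all $\sigma\in\mathrm{Env}(\Psi)$. Families $\eta,\eta'$ over $r_1,r_2$ are *$r$-related* if

$$(\eta_{s_1},\eta'_{s_2}):[\![F]\!](r,s)\to[\![G]\!](r,s)\quad\text{for all }s\in\mathrm{REnv}(\Psi).\tag{3}$$

The set interpretation at $\rho$ consists of the families that are $\mathrm{Eq}_\rho$-related to themselves. The relational interpretation is $r$-relatedness. Both are constant in the $\Phi$-environment.

**Structure of the induction.** For each type or head $E$ of arity $k$, these clauses must define functors

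$$[\![E]\!](\rho,-):\mathrm{Env}(\Phi)\to\mathrm{Acc}_k,\qquad[\![E]\!](r,-):\mathrm{REnv}(\Phi)\to\mathrm{RT}_k,$$

with the second lying over the set interpretations at $r_1,r_2$. Types have arity 0. We prove this by structural induction, simultaneously with Lemmas 4, 5 and 7 below. Well-definedness for $E$ uses those lemmas only for proper subexpressions:

- For $\mu$ and $\mathsf{Lan}$, Lemma 4 shows that bodies and subscripts denote accessible functors. It also shows that $T_{\rho,\sigma}$ restricts, for some $\kappa$, to an endofunctor of $\mathrm{Acc}^\kappa_k$ preserving $\kappa$-filtered colimits. So its initial chain converges at $\kappa$. Lemmas 1 and 2 supply the relational interpretations, and their universal properties give functoriality.
- For $\mathsf{Nat}^\Psi F\,G$, take $r=\mathrm{Eq}_\rho$ and $s=\langle\mathrm{id},q\rangle$ in (3). Lemma 5 for $F$ and $G$ shows that each self-related family is natural. By Theorem B, whose proof uses the three lemmas only for $F$ and $G$, these families form a small set. We identify it with a member of the universe by a chosen bijection.

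The other cases are immediate.

Call a regular $\kappa$ *good* for $E$ and $\rho$ if the values of $\rho$ are $\kappa$-accessible, and every subscript in $E$ denotes a $\kappa$-accessible functor that preserves size $<\kappa$.

There are arbitrarily large good cardinals. Present each subscript as a quotient of some $\sum_{i\in I}y_{S_i}$. Choose an infinite $\nu$ bounding all $|I|$, all $|S_i|$ and all the relevant accessibility ranks. Then $(2^\nu)^+$ is good, because $\nu\cdot(2^\nu)^\nu=2^\nu$.

**Lemma 4.** If $\kappa$ is good, then $[\![E]\!](\rho,-)$ restricts to a functor $\mathrm{Env}^\kappa(\Phi)\to\mathrm{Acc}^\kappa_k$ that preserves $\kappa$-filtered colimits.

*Proof* (compare [JP19]). Variables and constant heads, including $\mathsf{Nat}$-heads, are immediate. Evaluation $\mathrm{Acc}^\kappa_k\times\mathbf{Set}^k\to\mathbf{Set}$ preserves $\kappa$-filtered colimits in each argument, hence jointly. This handles $h\bar F$.

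Colimits are pointwise, so the claim for $F$ in context $\Phi,\bar\alpha$ gives the claim for $\lambda\bar\alpha.F$ in context $\Phi$. The $\mathsf{Lan}$ case follows, since $\mathrm{Lan}_K$ preserves colimits and, by goodness, $\kappa$-accessibility.

For $\mu$, transfinite induction shows that each stage $W_\xi(\sigma)$ of the initial chain lies in $\mathrm{Acc}^\kappa_k$ and preserves $\kappa$-filtered colimits in $\sigma$. Successor steps use the claim for the body. Limit steps use the commutation of colimits. Finally, $\mu T_{\rho,\sigma}\cong W_\kappa(\sigma)$ naturally in $\sigma$. ∎

The IEL alone is too weak an induction hypothesis, so we prove a stronger statement.

**Lemma 5 (Span Lemma).** For every span $\sigma_1\xleftarrow{p}\sigma_0\xrightarrow{q}\sigma_2$ in $\mathrm{Env}(\Phi)$,

$$[\![E]\!](\mathrm{Eq}_\rho,\langle p,q\rangle)=\big\langle[\![E]\!](\rho,p),\ [\![E]\!](\rho,q)\big\rangle.$$

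*Proof.* Variables and $0,1,+,\times$ are immediate. The case $h\bar F$ is Lemma 3(a).

Every relation is the image of its own projection span. So the claim for $F$ in context $\Phi,\bar\alpha$ gives the claim for $\lambda\bar\alpha.F$ in context $\Phi$. In particular, a subscript with set interpretation $K$ has relational interpretation $\mathrm{Eq}_K$. The $\mathsf{Lan}$ case is now Lemma 3(b).

For $\mathsf{Nat}^\Psi F\,G$ we must show that $\mathrm{Eq}_\rho$-relatedness is equality. It is reflexive by definition. If $\eta,\eta'$ are related, put $s=\mathrm{Eq}_\sigma$ in (3). By induction both relations there are equalities, so $\eta_\sigma=\eta'_\sigma$.

It remains to treat $E=\mu\phi.\lambda\bar\alpha.H$. Write $T_i=T_{\rho,\sigma_i}$ and $T=T_{\mathrm{Eq}_\rho,\langle p,q\rangle}$. For $a:V_0\to V_1$, let $T_pa:T_0V_0\to T_1V_1$ be the action of the body on $p[\phi:=a]$. Define $T_q$ similarly. The induction hypothesis gives

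$$T\langle a,b\rangle=\langle T_pa,T_qb\rangle\quad\text{for every span }(a,b).\tag{4}$$

Put $u=[\![E]\!](\rho,p)$ and $v=[\![E]\!](\rho,q)$. These satisfy

$$u\circ\mathrm{in}_0=\mathrm{in}_1\circ T_pu,\qquad v\circ\mathrm{in}_0=\mathrm{in}_2\circ T_qv.$$

With (4), these equations show that $\langle u,v\rangle$ is closed in the sense of Lemma 2. So $\mu T\subseteq\langle u,v\rangle$.

For the converse, let $c_\xi:W_\xi\to\mu T_0$ be the canonical maps from the initial chain. We show that $\langle uc_\xi,vc_\xi\rangle\subseteq\mu T$ by induction on $\xi$. At zero and at limits, the left side is the union of the earlier ones. At a successor,

$$uc_{\xi+1}=\mathrm{in}_1\circ T_p(uc_\xi),\qquad vc_{\xi+1}=\mathrm{in}_2\circ T_q(vc_\xi).$$

By (4), $\langle uc_{\xi+1},vc_{\xi+1}\rangle$ is therefore the image under $\mathrm{in}$ of $T\langle uc_\xi,vc_\xi\rangle$. The latter is contained in $T(\mu T)$, so its image lies in $\mu T$. Since some $c_\xi$ is invertible, $\langle u,v\rangle\subseteq\mu T$. ∎

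Taking $p=q=\mathrm{id}$ gives the IEL. Taking only $p=\mathrm{id}$ gives the Graph Lemma. We need one more consequence:

$$\text{if }p\text{ is pointwise surjective, then }[\![F]\!](\rho,p)\text{ is surjective.}\tag{5}$$

Indeed, in that case $\langle p,p\rangle=\langle\mathrm{id},\mathrm{id}\rangle$. Applying Lemma 5 to both spans shows that the diagonal on the image of $[\![F]\!](\rho,p)$ is the whole diagonal.

## 5. Smallness

The usual density argument does not prove Theorem B, because definable functors on $\mathrm{Env}(\Psi)$ need not be generated by environments of bounded rank. For example, let $F=\phi(\phi\,1)$ and interpret $\phi$ as $X\mapsto S+X^S$. The inclusion $S\to\phi\,1$ is an element of $\phi(\phi\,1)$. It does not come from any $\kappa$-accessible functor with $\kappa\le|S|$.

Instead we show that, at polynomial environments, elements of the *codomain* $G$ are separated by maps into environments of bounded rank.

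We use the container description of polynomial functors [AAG05]. In $P=\sum_{i\in I}y_{S_i}$, call $i$ a *shape* and the elements of the components of $S_i$ its *positions*. By Yoneda, a morphism $P\to P'$ consists of a map $u:I\to I'$ and maps $v_i:S'_{ui}\to S_i$. It acts by $(i,f)\mapsto(ui,f\circ v_i)$. Call it an *embedding* if $u$ is injective and every $v_i$ is bijective. Embeddings are pointwise injective.

Let $D$ be a small $\kappa$-directed poset. A family $(p_d:P\to P_d)_{d\in D}$ is *separating* if:

- $p_d$ factors through $p_e$ whenever $d\le e$; and
- any two distinct elements of any $PX$ have distinct images under some $p_d$.

Elements separated at $d$ are then separated at every $e\ge d$.

**Lemma 6.**

(a) Composition $P\circ(A_1,\dots,A_m)$ preserves polynomial functors, embeddings and separating families of polynomial functors, jointly in all its arguments.

(b) The same holds for $\mathrm{Lan}_K$, provided $K$ is $\kappa$-accessible.

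(c) The colimit of an ordinal-indexed chain of embeddings is polynomial, and the colimit maps are embeddings. A cocone of embeddings induces an embedding out of the colimit.

*Proof.* Consider a family $p_d=(u_d,v_{d,i})$ satisfying the factorization condition. For fixed $i$, the images of $v_{d,i}$ increase with $d$. The family is separating if and only if

$$\text{the }u_d\text{ are jointly injective and, for each }i,\text{ the images of the }v_{d,i}\text{ cover }S_i.\tag{6}$$

Sufficiency follows from the formula for the action. For necessity, evaluate at $(1,\dots,1)$ to get the first condition. For the second, consider two maps $S_i\to(2,\dots,2)$ that differ at just one position.

(a) A shape of the composite is a shape $i$ of $P$ together with, for each position of $i$, a shape of the corresponding $A_j$. Its positions form the disjoint union of the positions of these chosen shapes. This proves the claims about polynomials and embeddings.

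For separation, let $a_d:\bar A\to\bar A_d$ be the family on the arguments. The $d$-th map sends $(i,f)$ to $(u_di,\ a_d\circ f\circ v_{d,i})$. Elements with different shapes $i$ are separated by (6). Otherwise we have $(i,f)$ and $(i,f')$ with $f(z)\ne f'(z)$ for some position $z$. By directedness, choose $d$ such that $z$ is in the image of $v_{d,i}$ and $a_d$ separates $f(z)$ from $f'(z)$.

(b) We have $\mathrm{Lan}_K\sum_iy_{S_i}=\sum_iy_{KS_i}$, and $\mathrm{Lan}_K$ sends $(u,v_i)$ to $(u,Kv_i)$. So it preserves polynomials and embeddings. Under (6), $S_i$ is the $\kappa$-directed union of the images of the $v_{d,i}$. Since $K$ preserves this colimit and preserves surjections, the images of the $Kv_{d,i}$ cover $KS_i$. Thus (6) is preserved.

(c) Such a chain only adds summands, and its colimit is the coproduct of all of them. The last claim holds because any two shapes occur at a common stage. ∎

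To handle bound variables we add parameters. An *$n$-environment* $\tau$ assigns to each $k$-ary variable $\phi\in\Phi$ a polynomial functor $\tau\phi:\mathbf{Set}^n\times\mathbf{Set}^k\to\mathbf{Set}$. Each $X\in\mathbf{Set}^n$ gives an ordinary environment $\tau(X)$. For $E$ of arity $k$, define a functor on $\mathbf{Set}^n\times\mathbf{Set}^k$ by

$$E\{\tau\}(X,Y)=[\![E]\!](\rho,\tau(X))(Y).$$

Embeddings and separating families of $n$-environments are defined componentwise.

**Lemma 7.** Suppose $\rho$ is polynomial on the variables of $\Gamma$ exposed in $E$, and $\kappa$ is good. For every $n$, the operation $\tau\mapsto E\{\tau\}$ produces polynomial functors, preserves embeddings, and preserves separating families over $\kappa$-directed posets.

For nested types, a container representation appears in [GMN15].

*Proof.* We use induction on $E$, for all $n$ at once. Variables of $\Phi$ are immediate. For $0,1,+,\times$, variables of $\Gamma$ and $\mathsf{Nat}$-heads, $E\{\tau\}$ is a fixed polynomial functor and all induced maps are identities. The case $h\bar F$ is Lemma 6(a).

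For a binder of $k$ variables $\bar\alpha$, let $\tau^+$ be the following $(n+k)$-environment. On $\Phi$ it agrees with $\tau$ and ignores the new parameters. It interprets $\bar\alpha$ by the new projections. The operation $\tau\mapsto\tau^+$ preserves embeddings and separating families.

For a $\mathsf{Lan}$-head with body $F$ and subscripts denoting $K$, we have

$$E\{\tau\}\cong\mathrm{Lan}_{\mathrm{id}\times K}\,F\{\tau^+\}$$

naturally in $\tau$. Indeed, extension along $K$ in the last variables and extension along $\mathrm{id}\times K$ both preserve colimits, and they agree naturally on representables. Now apply Lemma 6(b).

Let $E=\mu\phi.\lambda\bar\alpha.H$. For a polynomial $W$ on $\mathbf{Set}^n\times\mathbf{Set}^k$, put

$$U_\tau W=H\{\tau^+[\phi:=W']\},\qquad\text{where }W'(X,Y,Z)=W(X,Z).$$

By induction, $(\tau,W)\mapsto U_\tau W$ has all three properties. Let $W_\xi(\tau)$ be the initial chain of $U_\tau$, with connecting maps $w_{\zeta,\xi}$.

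*The stages are polynomial and the connecting maps are embeddings.* Use induction on $\xi$. Limit stages are covered by Lemma 6(c). At stage $\xi+1$, the map from $W_0$ is trivially an embedding, and $w_{\zeta+1,\xi+1}=U_\tau w_{\zeta,\xi}$ is one by induction. For a limit $\zeta\le\xi$, the map $w_{\zeta,\xi+1}$ is induced by a cocone of these embeddings, so Lemma 6(c) applies.

*Each $W_\xi$ preserves embeddings.* This is another induction on $\xi$. Use the property of $U$ at successors and Lemma 6(c) at limits.

*Each $W_\xi$ preserves separating families* $(\tau\to\tau_d)$. Stage zero is trivial, and successors follow from the property of $U$. At a limit $\xi$, two distinct elements come from distinct elements of some stage $\zeta<\xi$. These have distinct images in some $W_\zeta(\tau_d)$. The images stay distinct in $W_\xi(\tau_d)$, because the connecting map is an embedding.

Finally, $W_\xi(\tau)(X,-)$ is the initial chain of $T_{\rho,\tau(X)}$. Each of the three claims involves only a small set of $n$-environments. Choose a good $\lambda$ for which all their values are $\lambda$-accessible. Then $E\{\tau\}\cong W_\lambda(\tau)$ naturally on these environments, which completes the proof. ∎

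**Proof of Theorem B.** Fix $\kappa$ good for $F$ and $G$. Write $F,G$ also for their interpretations at $\rho$. Choose a small set $\mathcal S$ of objects from which every object of $\mathrm{Env}^\kappa(\Psi)$ is obtained as a $\kappa$-filtered colimit.

We show that natural transformations $\eta,\eta':F\to G$ that agree on $\mathcal S$ are equal. This embeds all natural transformations in the small set $\prod_{\sigma\in\mathcal S}(G\sigma)^{F\sigma}$.

*Step 1: environments of rank $\kappa$.* By Lemma 4 for $F$, the transformations agree on $\mathrm{Env}^\kappa(\Psi)$. If all variables of $\Psi$ have arity 0, this is the whole category and we are done. Otherwise, admissibility makes Lemma 7 available for $G$.

*Step 2: polynomial environments.* Let $\sigma\phi=\sum_iy_{S_{\phi,i}}$ for each $\phi\in\Psi$. Let $D$ consist of all families $d$ of subsets $d_{\phi,i}\subseteq S_{\phi,i}$, each of size $<\kappa$, ordered by inclusion. It is $\kappa$-directed because $\kappa$ is regular. Put $\sigma_d\phi=\sum_iy_{d_{\phi,i}}$.

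Each $\sigma_d$ lies in $\mathrm{Env}^\kappa(\Psi)$, and the restriction maps $p_d:\sigma\to\sigma_d$ form a separating family. By naturality and Step 1,

$$Gp_d\circ\eta_\sigma=\eta_{\sigma_d}\circ Fp_d=\eta'_{\sigma_d}\circ Fp_d=Gp_d\circ\eta'_\sigma.$$

By Lemma 7 with $n=0$, the maps $Gp_d$ are jointly injective. So $\eta_\sigma=\eta'_\sigma$.

*Step 3: all environments.* For arbitrary $\sigma$, choose a pointwise surjection $p:\sigma_0\to\sigma$ with $\sigma_0$ polynomial. Naturality and Step 2 give $\eta_\sigma\circ Fp=\eta'_\sigma\circ Fp$. By (5), $Fp$ is surjective. So $\eta_\sigma=\eta'_\sigma$. ∎

This completes the simultaneous induction and proves parts 1 and 2 of Theorem A.

## 6. Interpreting terms

Each clause in §4 depends only on the interpretations of the immediate subexpressions. Induction on $G$, first for $\phi$ of arity 0 and then in general, therefore gives

$$[\![G[\phi:=\lambda\bar\alpha.M]]\!]\varepsilon=[\![G]\!]\varepsilon\big[\phi:=[\![\lambda\bar\alpha.M]\!]\varepsilon\big].\tag{7}$$

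This holds for both interpretations, on objects and on morphisms. Weakening leaves interpretations unchanged. Term contexts denote products.

Fix a derivation, and let $\Gamma$-environments range over those admissible for it. A *uniform map* $A\to B$ is a family of functions $e_{\rho,\sigma}:[\![A]\!](\rho,\sigma)\to[\![B]\!](\rho,\sigma)$ such that

$$(e_{r_1,s_1},e_{r_2,s_2}):[\![A]\!](r,s)\to[\![B]\!](r,s)\quad\text{for all }r,s.$$

By the Graph Lemma, uniform maps are natural in $\sigma$. To prove part 3 of Theorem A, we interpret each judgment $\Delta\vdash t:F$ in the derivation as a uniform map $\Delta\to F$.

**Structural rules, sums and products.** Use the usual operations on sets. They preserve relatedness.

**Abstraction.** Let $e:\Delta\times F\to G$ be uniform in context $\Gamma;\Psi$, where $\Delta$ has no free functorial variables. Define

$$(\Lambda e)_\rho(d)=\big(e_{\rho,\sigma}(d,-)\big)_\sigma.$$

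If $d,d'$ are related at $r$, uniformity of $e$ says that the resulting families satisfy (3). By the IEL, each $d$ is related to itself at $\mathrm{Eq}_\rho$. So $(\Lambda e)_\rho(d)$ belongs to the set interpreting $\mathsf{Nat}^\Psi F\,G$, and $\Lambda e$ is uniform.

**Application.** Interpret $t_\theta u$ by applying the component of $[\![t]\!]$ at $[\![\theta]\!](\rho,\sigma)$ to $[\![u]\!]$. This is well typed by (7). It is uniform by (3) at the relation environment $[\![\theta]\!](r,s)$.

**Constants.** An element $\eta$ of $[\![\mathsf{Nat}^{\Psi,\bar\alpha}F\,G]\!]$ gives, for each $\sigma\in\mathrm{Env}(\Psi)$, a natural transformation

$$\eta_\sigma:[\![\lambda\bar\alpha.F]\!](\rho,\sigma)\to[\![\lambda\bar\alpha.G]\!](\rho,\sigma).$$

Condition (3) says exactly that each pair $(\eta_{s_1},\eta'_{s_2})$ is a morphism of relation transformers. Hence the following maps, which are well typed by (7), are uniform.

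| Constant | Map | Reason for uniformity |
|---|---|---|
| $\mathsf{map}$ | $(\bar\eta,x)\mapsto[\![H]\!](\rho,\mathrm{id}_\sigma[\bar\phi:=\bar\eta_\sigma])(x)$ | $[\![H]\!](r,-)$ is a functor |
| $\mathsf{in}$ | $x\mapsto\mathrm{in}(x)$ | Lemma 2 |
| $\mathsf{fold}$ | $(\eta,x)\mapsto\mathrm{fold}(\eta_\sigma)(x)$ | Lemma 2 |
| $\int$ | $x\mapsto[S,\mathrm{id},x]$, where $S$ interprets $\bar\alpha$ | Lemma 1 |
| $\partial$ | $(\eta,z)\mapsto\eta_\sigma^\sharp(z)$ | Lemma 1 |

Applying $\Lambda$ once or twice interprets the constants. Their components are the categorical operations themselves. So the functor laws hold, as do the computation and uniqueness laws for $\mathsf{fold}$ and $\partial$. This proves part 3.

For part 4, compare the two interpretations by induction on types of the nested calculus. Only the clause for $\mu$ differs. In [JG21] it is the colimit of an initial chain that converges at $\omega$. That colimit is pointwise, so it is also a colimit in $\mathrm{Acc}_k$, respectively $\mathrm{RT}_k$. It is therefore an initial algebra in our categories too. This completes the proof of Theorem A. ∎

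## 7. Proof of Theorem C

**Part 1.** The pointwise extension at $Q$ is the colimit of $FR$ over the comma category $K\downarrow Q$, whose objects are pairs $(R,\,m:KR\to Q)$.

Suppose $K_2(\emptyset)=\emptyset$. The projection $K\downarrow Q\to K_1\downarrow Q_1$ then has a left adjoint. It sends $(S,f)$ to the empty relation between $S$ and $\emptyset$, equipped with the morphism $(f,!)$. Indeed, a map from this object to $(R,m)$ is just a map $g:S\to R_1$ with $m_1\circ K_1g=f$.

Right adjoints are final functors. So the first endpoint of the colimit is $(\mathrm{Lan}_{K_1}F_1)Q_1$. Symmetrically, $K_1(\emptyset)=\emptyset$ gives the second endpoint. The relation is the union of the images of the relations $FR$, so the pointwise extension is exactly (2). This direction does not need $F_1,F_2$ to be nonempty.

Conversely, suppose some component of $K_2(\emptyset)$ is nonempty. Then that component of $K_2S$ is nonempty for every $S$. Let each component of $Q$ be the empty relation between $1$ and $\emptyset$. The category $K\downarrow Q$ is empty, so the colimit has empty endpoints. But

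$$(\mathrm{Lan}_{K_1}F_1)(1,\dots,1)=\operatorname{colim}F_1=F_1(1,\dots,1)\neq\emptyset.$$

The case of $K_1$ is symmetric.

**Part 2.** Assume that all subscripts are built from their bound variables by $+$ and $\times$. By [JG21, Lemma 3.14 and Proposition 8.4], types then denote finitary functors on finitary set and relation environments. That interpretation differs from ours in three ways.

1. Its relational $\mathsf{Lan}$ is the pointwise extension. The subscripts preserve $\emptyset$, so this agrees with (2) by Part 1.
2. Its $\mu$ is the colimit of an $\omega$-chain. This agrees with Lemma 2, as shown at the end of §6.
3. Its $\mathsf{Nat}$ quantifies only over finitary functors and transformers.

For the third point, note that $\langle p,q\rangle$ is finitary whenever the three functors in the span are. This holds because filtered colimits in $\mathbf{Rel}$ are computed in $\mathbf{Set}$ on both endpoints and on the relation, and images commute with filtered colimits.

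Started from a finitary span, the proof of Lemma 5 uses only finitary spans. It therefore applies unchanged and gives the IEL. Here $\omega$ is good, so Step 1 of the proof of Theorem B gives smallness of the $\mathsf{Nat}$-types. The argument of §6 then gives the term interpretation and the Abstraction Theorem. ∎

## 8. Short cut fusion for GADTs

The fusion theorem of [JG21] now extends from nested types to GADTs. Let $\emptyset;\phi,\bar\alpha\vdash H$ and $\emptyset;\bar\alpha\vdash C$, where both may contain arbitrary $\mathsf{Lan}$-types. Let $T$ be the endofunctor defined by $H$.

**Corollary 8.** Suppose

$$\phi;\emptyset\mid\emptyset\vdash g:\big(\mathsf{Nat}^{\bar\alpha}H\,(\phi\bar\alpha)\big)\Rightarrow\mathsf{Nat}^{\bar\alpha}C\,(\phi\bar\alpha).$$

Let $a:TW\to W$ be an algebra with $W$ polynomial. In particular, $W$ may be the interpretation of any type $\emptyset;\bar\alpha\vdash B$. Then

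$$\mathrm{fold}(a)\circ[\![g]\!]_{\mu T}(\mathrm{in})=[\![g]\!]_W(a).$$

*Proof.* By Lemma 7, $\mu T$ and the interpretations of such types $B$ are polynomial. So both environments are admissible. Put $f=\mathrm{fold}(a)$ and interpret $\phi$ relationally by $\langle\mathrm{id},f\rangle$.

Moving $\phi$ between $\Gamma$ and $\Phi$ does not change the interpretation of $H$. By Lemma 5, $\lambda\bar\alpha.H$ therefore denotes $\langle\mathrm{id},Tf\rangle$. Since $f\circ\mathrm{in}=a\circ Tf$, the pair $(\mathrm{in},a)$ is a morphism $\langle\mathrm{id},Tf\rangle\to\langle\mathrm{id},f\rangle$.

Both $\mathrm{in}$ and $a$ are legitimate arguments of $g$. Indeed, by Lemma 5, every natural transformation in variables of arity 0 is related to itself. The Abstraction Theorem now makes $([\![g]\!]_{\mu T}(\mathrm{in}),[\![g]\!]_W(a))$ a morphism $\mathrm{Eq}_{[\![\lambda\bar\alpha.C]\!]}\to\langle\mathrm{id},f\rangle$. Evaluate it at equality relations and apply Lemma 3(a). ∎

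## 9. Scope

As in [JP19, JG21], a GADT here denotes its functorial completion. It contains the "ghost elements" discussed in [CGJ24], such as those obtained by applying $\mathsf{map}$ to a constructor. Theorem A shows that these elements are compatible with the IEL and the Abstraction Theorem. It does not remove them, and it does not validate Haskell-style elimination of type equalities.

I do not know whether Theorem B holds without admissibility. The condition restricts only the values of certain free non-functorial variables of positive arity. It excludes no type or term, and by Lemma 7 it holds whenever those variables denote closed type constructors of the calculus.
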